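# A short proof of effective quasi-periodicity near a Diophantine torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounemoura and Farré proved that near an analytic Diophantine Lagrangian torus, all solutions outside a set of exponentially small measure stay close to quasi-periodic motions for a doubly exponentially long time. No non-degeneracy is assumed. We give a short, self-contained proof of this theorem with the same exponents. It uses one Picard iteration and the formula $u'/u=\sum_j (x-z_j)^{-1}$ for a polynomial $u$.

## 1. The theorem and what is new

Let $d\ge2$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We use the maximum norm on $\mathbb C^d$, except that $|k|=\sum|k_i|$ for integer vectors and multi-indices. Put
$$B_s=\{I\in\mathbb R^d:|I|<s\},\qquad D(\rho,s)=\{(\theta,I)\in\mathbb C^d/\mathbb Z^d\times\mathbb C^d: |\mathrm{Im}\,\theta|<\rho,\ |I|<s\}.$$
Let $\mathcal A_{\rho,s}$ be the space of bounded holomorphic functions on $D(\rho,s)$ that are real at real points, with the supremum norm $|\cdot|_{\rho,s}$. For $\omega\in\mathbb R^d$, write $\omega\in DC(\tau,\gamma)$ if $|k\cdot\omega|\ge\gamma|k|^{-\tau}$ for all $k\in\mathbb Z^d\setminus\{0\}$.

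Suppose $H=\omega\cdot I+O(|I|^2)$ with $\omega$ Diophantine. Recall that its *Birkhoff normal form* is a formal power series $N(I)$. The truncation $N_m$ is the unique polynomial of degree at most $m$ such that $H\circ\Psi=N_m+O(|I|^{m+1})$ for some analytic exact symplectic map $\Psi=(\theta+O(|I|),\,I+O(|I|^2))$.

**Theorem 1** (Bounemoura–Farré [BF]). *Let $H=\omega\cdot I+O(|I|^2)$ belong to $\mathcal A_{\rho,r_0}$, with $\omega\in DC(\tau,\gamma)$, and put $a=1/(\tau+1)$. There are $r^*,c,C>0$, depending only on $d,\gamma,\tau,\rho,r_0,|H|_{\rho,r_0}$ and $N$, with the following property. For $0<r<r^*$ there is an open set $\mathcal U_r\subset\mathbb T^d\times B_r$ such that*
$$\mathrm{Leb}\big((\mathbb T^d\times B_r)\setminus\mathcal U_r\big)<\mathrm{Leb}(\mathbb T^d\times B_r)\exp(-cr^{-a}),$$
*and for each $(\theta_0,I_0)\in\mathcal U_r$ there is $\Omega\in\mathbb R^d$ such that the solution starting at $(\theta_0,I_0)$ satisfies*
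$$|\theta(t)-\theta_0-t\Omega|\le Cr,\qquad |I(t)-I_0|\le Cr^2\qquad\text{for }|t|\le\exp\exp(cr^{-a}).$$

The vector $\Omega$ is written $\omega(I_0)$ in [BF]. There, as here, it is a function of the whole initial condition. The choice of norm is immaterial: for another norm, rescale $\rho,r_0,r$ by constants and intersect the resulting open set with the required domain.

### Previous results

The same bounds hold for all initial conditions up to time $\exp(cr^{-a})$; see Jorba–Villanueva [JV] and Popov [Po]. Doubly exponential stability of the actions holds for all initial conditions when $N$ is convex (Morbidelli–Giorgilli [MG]) or satisfies a generic steepness condition (Bounemoura–Fayad–Niederman [BFN]).

Theorem 1 is an effective counterpart of Herman's conjecture [H] that the torus is accumulated by a positive measure of invariant tori. Eliasson, Fayad and Krikorian [EFK] proved that conjecture for Rüssmann non-degenerate $N$. A preprint of Garay and van Straten [GS] presents a proof for elliptic equilibria. Its main statement gives density one, without a rate.

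The only proof of Theorem 1 that I know is that of [BF]. It distinguishes three cases, according to the dimension of the space $V$ spanned by the Taylor coefficients of $\nabla N$, and it imports four results:

1. the normal form theorem [JV, Theorem 3.8], with three refinements extracted from its proof;
2. Pöschel's normal form lemma [Pö], applied on a neighbourhood of a Diophantine set;
3. Rüssmann's sublevel set estimate [R, Theorem 17.1];
4. Rüssmann's KAM theorem [R], in the case $V=\mathbb R^d$.

### What is new

The contribution is a proof that uses none of these four results and has no cases. Its tools are Fourier series, Cauchy's estimates, the contraction principle and Fubini's theorem. There are two simplifications.

* **One Picard iteration gives both normal forms** (Section 2). We iterate a fixed map whose fixed points would solve the Hamilton–Jacobi equation. The iteration involves no Lie series, no Fourier cutoff and no sequence of transformed Hamiltonians. It gives the exponent $a$, the displacement bounds $Cr$ and $Cr^2$, and the required bounds on the Birkhoff coefficients.
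* **The measure estimate is a count of roots** (Section 3). The truncated frequency map is a polynomial, and we can afford to lose any fixed power of its degree. This reduces the sublevel estimate to a few lines.

The overall plan is that of [BF]: normalize, discard resonant actions, and normalize again. The use of $V$ is also theirs; see [EFK, GS] for related ideas. Mitev and Popov [MP] also use a single generating function and Wiener norms, but estimate its Taylor coefficients through a multinomial recursion. Dividing the loss of analyticity into many equal steps is a classical device, used by Neishtadt [Ne]. Descending from a large derivative to the function itself goes back to Pyartli [Py], and the logarithmic derivative bound is classical.

## 2. A normal form by Picard iteration

**Proposition 2.** *There are $c_0,C>0$, depending only on $d,\rho,\tau$, with the following property. Let $H=\omega\cdot I+f$, where $\omega\in DC(\tau,\gamma)$, $0<\gamma\le1$ and $f\in\mathcal A_{\rho,s}$. Let $m\ge1$ be an integer, and suppose*
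$$|f|_{\rho,s}\le\eta\gamma s,\qquad 0<\eta\le c_0\,m^{-\tau-1}.$$

**(a)** *There is a holomorphic exact symplectic embedding $\Phi:D(\rho/8,s/8)\to D(\rho,s)$, real at real points, such that*
$$H\circ\Phi(\varphi,p)=\omega\cdot p+h(p)+R(\varphi,p),\qquad |h|\le C\eta s,\qquad |R|\le C\eta s\,2^{-m}.$$
*It moves angles by at most $C\eta$ and actions by at most $C\eta s$, and $\Phi(\mathbb T^d\times B_{s/8})\supset\mathbb T^d\times B_{s/16}$.*

**(b)** *If $f=O(|I|^2)$, the Taylor polynomial of degree $m$ of $\omega\cdot p+h(p)$ at $0$ is $N_m$.*

**(c)** *Every solution of $H$ starting in $\mathbb T^d\times B_{s/32}$ exists for $|t|\le2^{m/2}$. For some $\Omega\in\mathbb R^d$ with $|\Omega-\omega|\le C\eta$, it satisfies on this interval*
$$|\theta(t)-\theta_0-t\Omega|\le C\eta,\qquad |I(t)-I_0|\le C\eta s.$$

*Proof.* Replacing $H$ by $s^{-1}H(\theta,sI)$ rescales the actions and leaves time unchanged, so we may take $s=1$. In this proof $C$ depends only on $d,\rho,\tau$. We decrease $c_0$ finitely many times.

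**Two estimates.** For $u=\sum_k \hat u_ke^{2\pi ik\cdot\theta}$, let
$$\|u\|_\sigma=\sum_k|\hat u_k|e^{2\pi\sigma|k|}.$$
This norm is submultiplicative and bounds $|u|$ on $|\mathrm{Im}\,\theta|\le\sigma$. For vector-valued functions, take the maximum over the components. Let $X_\sigma$ be the set of $\mathbb C^d$-valued functions $v(\theta)$ with $\|v\|_\sigma\le3/4$.

Write $f=\sum_\alpha f_\alpha(\theta)I^\alpha$. By Cauchy's estimates, the $k$-th Fourier coefficient of $f_\alpha$ has modulus at most $\eta\gamma e^{-2\pi\rho|k|}$. Hence $\|f_\alpha\|_{3\rho/4}\le C\eta\gamma$. For $v,w\in X_\sigma$ we have
$$\|v^\alpha\|_\sigma\le(3/4)^{|\alpha|},\qquad \|v^\alpha-w^\alpha\|_\sigma\le|\alpha|(3/4)^{|\alpha|-1}\|v-w\|_\sigma.$$
Summing over $\alpha$ gives, for $0<\sigma\le3\rho/4$,
$$\|f(\cdot,v)\|_\sigma\le C\eta\gamma,\qquad \|f(\cdot,v)-f(\cdot,w)\|_\sigma\le C\eta\gamma\|v-w\|_\sigma.\tag{1}$$

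Next define
$$Lg=-\sum_{k\ne0}\frac{\hat g_k}{2\pi i\,k\cdot\omega}\,e^{2\pi ik\cdot\theta},\qquad\text{so that}\qquad \omega\cdot\partial_\theta Lg=\hat g_0-g.$$
Since $|k|^{\tau+1}e^{-2\pi\kappa|k|}\le C\kappa^{-\tau-1}$, we have, for $0<\kappa<\sigma$,
$$\|Lg\|_{\sigma-\kappa}+\|\partial_\theta Lg\|_{\sigma-\kappa}\le C\gamma^{-1}\kappa^{-\tau-1}\|g\|_\sigma.\tag{2}$$

**The iteration.** Fix a parameter $p\in\mathbb C^d$ with $|p|<1/2$, and set
$$Tv=p+\partial_\theta L\,[f(\cdot,v)].$$
At a fixed point of $T$, the function $H(\theta,v(\theta))$ would be constant. Although $T$ loses analyticity, it acts as a contraction for $m$ steps.

Indeed, let $\sigma_n=\frac{3\rho}4-\frac{n\rho}{4m}$. Apply (1), and then (2) with $\kappa=\rho/(4m)$. The resulting factor is $C\eta m^{\tau+1}\le Cc_0$. So for small $c_0$, all $0\le n<m$ and all $v,w\in X_{\sigma_n}$,
$$\|Tv-p\|_{\sigma_{n+1}}\le\tfrac14,\qquad \|Tv-Tw\|_{\sigma_{n+1}}\le\tfrac12\|v-w\|_{\sigma_n}.$$
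Put $v_0=p$ and $v_{n+1}=Tv_n$. By induction,
$$v_n\in X_{\sigma_n},\qquad \|v_n-v_{n-1}\|_{\sigma_n}\le2^{-n}\qquad(1\le n\le m).$$

Now let
$$g=f(\cdot,v_{m-1}),\qquad S=Lg,\qquad h=\hat g_0,\qquad \widetilde R=f(\cdot,v_m)-f(\cdot,v_{m-1}).$$
Then $v_m=p+\partial_\theta S$ and $\omega\cdot\partial_\theta S=h-g$. Therefore
$$H(\theta,p+\partial_\theta S(\theta,p))=\omega\cdot p+h(p)+\widetilde R(\theta,p).\tag{3}$$
These functions are holomorphic in $(\theta,p)$ and real at real points, because they are built from uniformly convergent power series and the bounded linear operators in (2). Use (1) at $\sigma_m=\rho/2$, and then (2) with the fixed loss $\kappa=\rho/6$. This gives
$$|S|\le C\eta,\qquad |h|\le C\eta,\qquad |\widetilde R|\le C\eta2^{-m}\qquad\text{on }D(\rho/3,1/2).\tag{4}$$

**Proof of (a).** We use $S$ as a generating function, defining $\Phi(\varphi,p)=(\theta,I)$ by
$$\varphi=\theta+\partial_pS(\theta,p),\qquad I=p+\partial_\theta S(\theta,p).\tag{5}$$
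By (4), the first and second derivatives of $S$ are bounded by $C\eta\le Cc_0$ on $D(\rho/4,1/4)$. For $(\varphi,p)\in D(\rho/8,1/8)$, lift the angles to $\mathbb C^d$. The map $\theta\mapsto\varphi-\partial_pS(\theta,p)$ is then a contraction of the polydisc $|\theta-\varphi|\le\rho/8$. Its fixed point is holomorphic in $(\varphi,p)$, is real at real points, and commutes with integer translations of $\varphi$.

Thus $\Phi$ is well defined and $C\eta$-close to the identity. It is exact symplectic because
$$I\cdot d\theta-p\cdot d\varphi=d(S-p\cdot\partial_pS).$$
It is injective because $\partial_\theta S$ is a contraction in $p$, so that $(\theta,I)$ determines $p$ and then $\varphi$.

If $(\theta,I)\in\mathbb T^d\times B_{1/16}$, the contraction principle solves the second equation of (5) for $p$ in the real cube $|p-I|\le1/16$. The first equation then gives a real $\varphi$ with $\Phi(\varphi,p)=(\theta,I)$. Finally, (3) and (4) give the normal form, with $R(\varphi,p)=\widetilde R(\theta(\varphi,p),p)$.

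**Proof of (b).** If $f=O(|I|^2)$, then every $v_n$ is $O(|p|)$, and $v_1-v_0=O(|p|^2)$. Since $\partial_If=O(|I|)$, the difference $f(\cdot,v_n)-f(\cdot,v_{n-1})$ vanishes at $p=0$ to at least one order more than $v_n-v_{n-1}$. The operator $\partial_\theta L$ does not lower this order. Hence $v_n-v_{n-1}=O(|p|^{n+1})$ and $R=O(|p|^{m+2})$.

Also $S=O(|p|^2)$, so $\Phi=(\varphi+O(|p|),\,p+O(|p|^2))$. The claim now follows from the definition of $N_m$.

**Proof of (c).** By (a), the initial point is $\Phi(\varphi_0,p_0)$ for a real point with $|p_0|<1/32+C\eta$. Follow the solution of $H\circ\Phi$ from $(\varphi_0,p_0)$. On $\mathbb T^d\times B_{1/16}$, Cauchy's estimates give
$$|\nabla h|+|\nabla^2h|\le C\eta,\qquad |\nabla R|\le C\eta2^{-m}.$$
As long as $p(t)\in B_{1/16}$ and $|t|\le2^{m/2}$, the equation $\dot p=-\partial_\varphi R$ gives $|p(t)-p_0|\le C\eta2^{-m/2}$. For small $c_0$, the solution therefore cannot reach the boundary during this time.

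With $\Omega=\omega+\nabla h(p_0)$, we get
$$|\dot\varphi-\Omega|\le|\nabla h(p)-\nabla h(p_0)|+|\partial_pR|\le C\eta2^{-m/2}.$$
Hence $|\varphi(t)-\varphi_0-t\Omega|\le C\eta$. Applying $\Phi$ adds at most $C\eta$ to each bound. ∎

## 3. A polynomial is rarely much smaller than its derivatives

**Lemma 3.** *Let $m,q\ge1$ be integers, let $0<\varepsilon\le1$, and let $Q$ be a polynomial on $\mathbb R^d$ of degree at most $m$. Then*
$$|Q(p)|\ge\varepsilon^q\max_{|\alpha|\le q}|\partial^\alpha Q(p)|$$
*for all $p\in B_1$ outside a set of measure at most $C(d,q)\,m^2\varepsilon$.*

*Proof.* Let $u$ be a nonzero polynomial in one variable, of degree at most $m$, with complex roots $z_j$. Since $u'/u=\sum_j(x-z_j)^{-1}$, we have $|u(x)|\ge\varepsilon|u'(x)|$ unless $x$ is within $m\varepsilon$ of a root. The exceptional real $x$ have measure at most $2m^2\varepsilon$. For $u=0$ the inequality holds everywhere.

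Apply this on the lines parallel to the $i$-th axis. By Fubini's theorem,
$$|\partial^\alpha Q|\ge\varepsilon|\partial_i\partial^\alpha Q|$$
on $B_1$ outside a set of measure at most $2^dm^2\varepsilon$. Remove these sets for all $i$ and all $|\alpha|<q$, and chain the inequalities. ∎

## 4. Proof of Theorem 1

From now on, $c$ and $C$ depend only on the data listed in the theorem, and $r$ is small in terms of those data. We may assume $\gamma\le1$.

### Step 1. Apply Proposition 2 at the torus

By Cauchy's estimates, $f=H-\omega\cdot I$ satisfies $|f|\le M|I|^2$ on $D(\rho,r_0/2)$, where $M=2|H|_{\rho,r_0}/r_0^2$. Put
$$s_n=b\,n^{-\tau-1},\qquad b=\min(r_0/2,\ c_0\gamma/M).$$
For every $n\ge1$, Proposition 2 applies with $n$ steps, $s=s_n$ and $\eta=Ms_n/\gamma$. Denote the resulting objects by $\Phi_n$ and $h_n$. Since $|h_n|\le Cs_n^2$ for $|p|<s_n/8$, the homogeneous term $h_{n,j}$ of degree $j$ of $h_n$ satisfies
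$$|h_{n,j}(p)|\le Cs_n^2\,2^{-j}\qquad\text{for }p\in\mathbb C^d,\ |p|<s_n/16.\tag{6}$$

Let $m$ be the largest integer with $s_m\ge64r$. Then $cr^{-a}\le m\le Cr^{-a}$ and $s_m\le Cr$. Set
$$\Phi=\Phi_m,\qquad \delta=2^{-m/4}.$$
For small $r$ we have $\delta\le\exp(-cr^{-a})<r$. The map $\Phi$ moves angles by at most $Cr$ and actions by at most $Cr^2$. Together with the inclusion in Proposition 2(a), this gives
$$\Phi(\mathbb T^d\times B_{2r})\supset\mathbb T^d\times B_r.\tag{7}$$

We use (6) twice. First take $n=m$ and sum over $j>m$. By Proposition 2(a) and (b),
$$H\circ\Phi=N_m+P,\qquad |P|_{\rho/8,4r}\le Cr^22^{-m}\le\delta^4.\tag{8}$$

Next take $j=n$, where $2\le n\le m$. By Proposition 2(b), $h_{n,n}=N_n-N_{n-1}$. Since $3r\le3s_n/64$, Cauchy's estimates give
$$|\partial^\beta(N_n-N_{n-1})(p)|\le C_\beta\,2^{-n}n^{(\tau+1)|\beta|}\qquad\text{for }|p|<3r.$$
The right side is summable in $n$. So, with constants independent of $r$,
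$$|\partial^\beta N_m(p)|\le C_\beta\qquad\text{for }|\beta|\ge2,\ p\in\mathbb C^d,\ |p|<3r.\tag{9}$$

### Step 2. Most frequencies are Diophantine

Let $w_\alpha=\partial^\alpha\nabla N(0)\in\mathbb R^d$, and let $V$ be the span of all these vectors. Extend $w_0=\omega$ to a basis $(w_\alpha)_{\alpha\in A}$ of $V$. Fix an integer $q\ge1$ with $|\alpha|\le q$ for all $\alpha\in A$. These choices depend only on $N$, and $m>q$ for small $r$.

The polynomial map
$$F(p)=\nabla N_m(p)=\sum_{|\alpha|<m}w_\alpha\,p^\alpha/\alpha!$$
sends $\mathbb R^d$ into $V$, and so do all its derivatives. For $p\in B_{2r}$ and $\alpha\in A$, estimate (9) gives $|\partial^\alpha F(p)-w_\alpha|\le Cr$. Hence, for small $r$, the vectors $(\partial^\alpha F(p))_{\alpha\in A}$ still form a basis of $V$, in which $\omega$ has coordinates bounded by $C$. Taking the scalar product with $k\in\mathbb Z^d\setminus\{0\}$ gives
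$$\gamma|k|^{-\tau}\le|k\cdot\omega|\le C\max_{\alpha\in A}|\partial^\alpha(k\cdot F)(p)|\qquad(p\in B_{2r}).\tag{10}$$

For each $k\ne0$, apply Lemma 3 to $Q=k\cdot F$ with $\varepsilon=\delta^{1/(2q)}|k|^{-d-1}$. Let $E$ be the union of the exceptional sets, intersected with $B_{2r}$. Since $\sum_{k\ne0}|k|^{-d-1}<\infty$,
$$\mathrm{Leb}(E)\le Cm^2\delta^{1/(2q)}<(2r)^d\exp(-cr^{-a}).\tag{11}$$
Put $\bar\tau=\tau+q(d+1)$. For $p\in B_{2r}\setminus E$ and every $k\neq0$, Lemma 3 and (10) give
$$|k\cdot F(p)|\ge c\,\delta^{1/2}|k|^{-\bar\tau}\ge\delta|k|^{-\bar\tau}.$$
That is, $F(p)\in DC(\bar\tau,\delta)$.

### Step 3. Apply Proposition 2 at each remaining action

Fix $p\in B_{2r}\setminus E$. By (8), (9) and Taylor's formula,
$$H\circ\Phi(\varphi,p+J)=N_m(p)+F(p)\cdot J+f_p(\varphi,J),\qquad |f_p|_{\rho/8,\delta^2}\le C\delta^4.$$
The constant $N_m(p)$ does not affect the motion. So Proposition 2 applies with $(\rho,\tau,\gamma,s,\eta)$ replaced by
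$$(\rho/8,\ \bar\tau,\ \delta,\ \delta^2,\ C\delta),$$
and with $\bar m=\lfloor c\,\delta^{-1/(\bar\tau+1)}\rfloor$ steps. Its constants are independent of $p$ and $r$.

By part (c), every real solution with $|J_0|<\delta^2/32$ satisfies, for some $\Omega\in\mathbb R^d$,
$$|\varphi(t)-\varphi_0-t\Omega|\le C\delta,\qquad |J(t)-J_0|\le C\delta^3\qquad\text{for }|t|\le2^{\bar m/2}.\tag{12}$$
Since $\delta\le\exp(-cr^{-a})$, we have $2^{\bar m/2}\ge\exp\exp(cr^{-a})$ after decreasing $c$.

Define the open set
$$\mathcal U_r=(\mathbb T^d\times B_r)\cap\bigcup_{p\in B_{2r}\setminus E}\Phi\big(\mathbb T^d\times(p+B_{\delta^2/32})\big).$$
A solution of $H$ starting in $\mathcal U_r$ is the image under $\Phi$ of a solution satisfying (12). Since $\delta<r$, and $\Phi$ moves angles by at most $Cr$ and actions by at most $Cr^2$, it satisfies the bounds of Theorem 1.

Finally, by (7),
$$(\mathbb T^d\times B_r)\setminus\mathcal U_r\subset\Phi(\mathbb T^d\times E).$$
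The map $\Phi$ preserves volume, and $\mathrm{Leb}(\mathbb T^d\times B_r)=(2r)^d$. So (11) is the required measure estimate. ∎

## 5. Complements

The proof also gives three supplementary statements of [BF].

1. The constants depend on $N$ only through $A$ and $(w_\alpha)_{\alpha\in A}$. Choosing $A$ with the lowest possible degrees, they depend only on the first truncation $N_{m^*}$ whose gradient has coefficients spanning $V$.
2. Proposition 2(c) gives $|\Omega-F(p)|\le C\delta$. Hence $\Omega$ is exponentially close to a vector of $DC(\bar\tau,\delta)$, and $|\Omega-\omega|\le Cr$.
3. If $V=\mathbb R\omega$, then $A=\{0\}$, and (10) already shows that $F(p)\in DC(\bar\tau,\delta)$ for every $p\in B_{2r}$. We may then take $E=\emptyset$, so the stability bounds hold on all of $\mathbb T^d\times B_r$.

The separate theorem of [BF] on genuine invariant tori when $V=\mathbb R^d$ is neither used nor reproved here.
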